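\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title{Cylindrical ends of shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a cylinder $\R\times N$ over a closed manifold arises as a limit along a ray in a complete gradient shrinking Ricci soliton, then $N$ is a shrinking soliton and the corresponding end is smoothly asymptotic to $\R\times N$. No curvature bound is assumed. For nondegenerate Einstein cross sections we determine the optimal rate of convergence of such an end, which is $r^{-4/(n-2)}$ for the round sphere. We construct ends attaining this rate, as well as ends which approach the cylinder to arbitrarily high finite order without being isometric to it. In dimension four, an end whose scalar curvature is bounded above and away from zero is shown to converge, at a polynomial rate, to a single model locally isometric to $\R\times\Sp^3$ or $\R^2\times\Sp^2$.
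\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the shape of those ends of a shrinking Ricci soliton along which the curvature does not decay. A Riemannian manifold $(M^n,g)$ with a smooth function $f$ is a gradient shrinking Ricci soliton, or a shrinker, if
\[
\Ric+\mathrm{Hess}(f)=\tfrac12\,g .
\]
If $\psi_s$ denotes the flow of $\nabla f$, then $g(t)=(1-t)\,\psi_{-\log(1-t)}^*g$ solves the Ricci flow for $t<1$. These solutions model Type I singularities \cite{Na}. They are classified in dimensions two and three, so we assume $n\ge4$. We write $S$ for the scalar curvature and normalize spheres and Einstein manifolds by $\Ric=\frac12g$.

Let $N$ be closed and let $g_\infty=dr^2+h_r$ be a metric on $(R,\infty)\times N$. We say that an end $E$ is \emph{asymptotic to $g_\infty$ at rate $\omega(r)$} if, after a bounded part of $E$ is removed and $R$ is increased, there is a diffeomorphism $\Phi:(R,\infty)\times N\to E$ with
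\[
|\nabla^k(\Phi^*g-g_\infty)|_{g_\infty}\le C_k\,\omega(r)\quad\text{for all }k\ge0 .
\]
Our starting point is the following result of Munteanu and Wang \cite{MW19}.

\begin{theorem}[Munteanu--Wang]\label{MW}
Let $E$ be an end of a complete shrinker with bounded curvature.

\textup{(a)} If $(M,g,x_i)$ converges to $\R\times\Sp^{n-1}/\Gamma$ for some sequence $x_i\to\infty$ in $E$, then $E$ is smoothly asymptotic to this cylinder.

\textup{(b)} If $n=4$ and $\inf_ES>0$, then either $E$ is smoothly asymptotic to some $\R\times\Sp^3/\Gamma$, or along each integral curve of $\nabla f$ in $E$ the manifold converges to $\R^2\times\Sp^2$ or a $\mathbb Z_2$ quotient of it.
\end{theorem}

In dimension four it is enough to assume that $S$ is bounded \cite{MW15}. Li and Wang \cite{LW24} later dispensed with the global curvature bound for round necks. They showed that a good enough neck far from the base point is followed by a cap, a conical end, or a cylindrical end, the last with rate $r^{-\tau(n)}$ for a dimensional constant $\tau(n)$. In dimension four, Bertellotti and Buzano \cite{BB} obtained the limits along an integral curve from a bound for $S$ on that curve alone. Li and Zhang \cite{LZ} proved that the Gromov--Hausdorff tangent space at infinity is unique when $S$ is bounded.

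The second alternative in (b) describes one integral curve at a time. Our first result describes the whole end.

\begin{theorem}\label{dim4}
Let $(M,g,f)$ be a complete four dimensional shrinker with bounded scalar curvature, and let $E$ be an end with $\inf_ES>0$. Then one of the following holds.

\textup{(i)} $E$ is asymptotic to a cylinder $\R\times\Sp^3/\Gamma$ at rate $r^{-2}$.

\textup{(ii)} There is a discrete cocompact group $\Gamma\subset\mathrm{Isom}(\R)\times O(3)$ acting freely on $\R\times\Sp^2$ such that $E$ is asymptotic to
\[
\Big((0,\infty)\times(\R\times\Sp^2)/\Gamma,\ \ dr^2+r^2d\theta^2+g_{\Sp^2}\Big)
\]
at rate $r^{-b}$ for every $b<2$.
\end{theorem}

Part (i) comes from the next two theorems, which hold in every dimension. The first removes from Theorem \ref{MW}(a) both the curvature bound and all assumptions on the cross section.

\begin{theorem}\label{cyl}
Let $(M,g,f)$ be a complete shrinker. Suppose that $x_i\to\infty$ along a geodesic ray or an integral curve of $\nabla f$, and that $(M,g,x_i)$ converges smoothly to $\R\times N$ for a closed Riemannian manifold $(N,h)$. Then $(N,h)$ is a shrinker, and the curve eventually lies in an end asymptotic to $\R\times N$ at rate $(\log r)^{-\theta}$ for some $\theta>0$.

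If the critical set of $f$ is compact, in particular if $S$ is bounded, the same holds for an arbitrary sequence $x_i$ going to infinity along an end.
\end{theorem}

\begin{corollary}\label{gap}
An end $E$ of a complete shrinker with bounded curvature is either smoothly asymptotic to a cylinder over a closed shrinker, or satisfies $\mathrm{Vol}(E\cap B_p(r))\ge c\,r^2$ for some $c>0$ and all large $r$.
\end{corollary}

The exponent $2$ is sharp, as $\R^2\times\Sp^{n-2}$ shows. Now let $N$ be Einstein. The operator $L=\Delta+2\Rm$ preserves divergence free symmetric $2$-tensors. Let $\sigma(N)$ be the spectrum of $-L$ on these tensors, and let $\lambda_N$ be its least positive element.

\begin{theorem}\label{rate}
In Theorem \ref{cyl}, assume that $N$ is Einstein and $0\notin\sigma(N)$. Then the end is asymptotic to $\R\times N$ at rate $r^{-2\lambda_N}$. In particular, for $N=\Sp^{n-1}/\Gamma$ it is asymptotic at rate $r^{-4/(n-2)}$.
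\end{theorem}

One would like to conclude that such an end is exactly cylindrical. Kotschwar and Wang \cite{KW} proved this for ends which agree with the round cylinder to infinite order. By analogy with examples of Wang \cite{Wa} for the mean curvature flow, they suggested that no finite order is sufficient. We confirm this for $\R\times\Sp^{n-1}$.

\begin{theorem}\label{examples}
Let $N$ be a closed Einstein manifold and let $\lambda\in\sigma(N)$ be positive. There is a shrinker structure on $(0,\infty)\times N$ which is asymptotic to $\R\times N$ at rate $r^{-2\lambda}$, but not at any rate $o(r^{-2\lambda})$.
\end{theorem}

The set $\sigma(N)$ is unbounded, and $\lambda_{\Sp^{n-1}}=\frac2{n-2}$. So the rates in Theorem \ref{rate} are optimal among soliton ends, and rigidity of ends fails at every finite order. The examples are incomplete at $r=0$. We do not decide whether a \emph{complete} shrinker with an end asymptotic to the round cylinder must be the cylinder or a quotient. Theorem \ref{examples} shows that a proof would have to use more than the end. The question from \cite{MW19} whether, in dimension four, $S$ must tend to zero or stay bounded away from zero also remains open.

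We indicate the method. As in \cite{MW19}, the level sets of $f$ are treated as an approximate Ricci flow, and as in \cite{LW24}, pseudolocality extends the controlled region. Curvature pinching is not available for a general cross section. We replace it with the \L ojasiewicz--Simon method \cite{Si}, in the form given by Sun and Wang \cite{SW}. This requires a comparison between the entropies of two necks when nothing is known about the region between them. We obtain it from the heat semigroup of the weighted Laplacian. The argument is a stationary version of Perelman's monotonicity \cite{P} and Bamler's concentration estimate \cite{Ba}.

There is a parallel literature on tangent flows. Chan, Ma and Zhang \cite{CMZ} proved uniqueness of closed smooth tangent flows. Uniqueness of round cylindrical ones is studied in \cite{CM,FL,BL}, and Li \cite{Li} has treated $\R^d\times N$ with $N$ Einstein for closed flows. We do not use these results. In Theorem \ref{cyl} the limit is not assumed to be a tangent flow, and $N$ need not be Einstein.

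Section \ref{Prelim} collects the facts we need about level sets, and Section \ref{Entropy} contains the entropy comparison. Theorems \ref{cyl} and \ref{rate} are proved in Section \ref{Convergence}, Theorem \ref{examples} in Section \ref{Examples}, and Theorem \ref{dim4} in Section \ref{4-dim}.

\section{Preliminaries}\label{Prelim}

Except in Section \ref{Examples}, $(M,g,f)$ is a complete noncompact shrinker. We put $m=n-1$ and normalize $f$ by $S+|\nabla f|^2=f$. Then $S\ge0$ \cite{Ch}, and $|2\sqrt f-d(p,\cdot)|\le C$ for a minimum point $p$ of $f$ \cite{CZ}. The group $\pi_1(M)$ is finite \cite{Wy}. By \cite[Theorem 22]{LW20}, $\mathrm{Vol}\,B_x(r)\ge c\,r^n$ whenever $S\le r^{-2}$ on $B_x(r)$. With $\Delta_f=\Delta-\nabla_{\nabla f}$, we have
\begin{equation}\label{id}
\begin{gathered}
\nabla S=2\Ric(\nabla f),\qquad R_{ijkl}f_l=\nabla_jR_{ik}-\nabla_iR_{jk},\\
\Delta_f\nabla^k\Rm=\big(\tfrac k2+1\big)\nabla^k\Rm+\textstyle\sum_{j=0}^k\nabla^j\Rm*\nabla^{k-j}\Rm .
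\end{gathered}
\end{equation}

\begin{lemma}\label{pseudo}
If $|\nabla^k\Rm|\le A_k$ on $B_x(1)$ for all $k$, then $|\nabla^k\Rm|(\psi_s(x))\le A_k'$ for $0\le s\le\epsilon$. Here $\epsilon>0$ depends only on $M$ and $A_0$, and $A_k'$ only on $M$ and $A_0,\dots,A_k$.
\end{lemma}

\begin{proof}
The pseudolocality theorem \cite[Theorem 24]{LW20} holds on any complete shrinker. It states that if the local entropy of $B_x(r)$ at scales up to $r$ exceeds $-\delta(n)$, then $|\Rm|_{g(t)}\le1/t$ on $B_{g(t)}(x,r/2)$ for $0<t<\min\{1,\epsilon(n)r^2\}$. By noncollapsing, the hypothesis holds for some $r=r(M,A_0)$. Since the curvature is initially bounded, \cite[Theorem 3.1]{Ch} improves $1/t$ to a uniform bound on a smaller ball. Shi's local estimates with initial derivative bounds \cite[Theorem 3.29]{MT} finish the proof.
\end{proof}

Let $\Sigma$ be a component of a level set of $f$ on which $\nabla f\ne0$. We move it by the vector field $Y=q\nabla f$, where $q=f/(f-S)$. Since $Y(\log f)=1$, this produces a \emph{tube} of hypersurfaces $\Sigma_\tau$ indexed by $\tau=\log f$. Let $\gamma(\tau)$ be the induced metrics, pulled back to $\Sigma$. With $r=2\sqrt f$,
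\begin{equation}\label{metric}
g=q\,dr^2+\gamma,\qquad \partial_r=\tfrac2r\,\partial_\tau .
\end{equation}
We call a tube \emph{controlled} if $|\nabla^k\Rm|\le A_k$ on it for all $k$, and $f\ge 2S+1$. Put
\[
B=\mathrm{Hess}(f)|_{T\Sigma},\qquad U=\big(B,\,S-\tfrac m2\big),\qquad Z=\Ric_\gamma-\tfrac12\gamma .
\]
We write $|\cdot|_k$ for the sum of the norms of all derivatives of order at most $k$, in $\tau$ and along $\Sigma$.

\begin{lemma}\label{tube}
On a controlled tube,
\begin{equation}\label{flow}
\partial_\tau\gamma=\gamma-2\Ric_\gamma+\E ,
\end{equation}
where, with constants depending only on $n$ and the $A_j$,
\begin{equation}\label{err}
|U|_k\le C_k,\qquad |\E|_k+|Z+B|_k+\big|S-\tfrac m2+\tr B\big|_k\le C_ke^{-\tau}|U|_{k+2}.
\end{equation}
Moreover, $|\nabla^k\Rm_\gamma|\le C_k$ and $|\Rm|\le|\Rm_\gamma|+Ce^{-\tau/2}$.
\end{lemma}

\begin{proof}
Let $\nu=\nabla f/|\nabla f|$ and $\ell=|\nabla f|^{-1}$. Consider the algebra of tensors generated by $g$, $\nu$, $\ell$ and the $\nabla^k\Rm$ under products and contractions. Its elements are bounded on the tube. It contains $\mathrm{Hess}(f)$, so it is closed under $\nabla$. By \eqref{id} it is also closed under $\nabla_{\nabla f}$. As $Y=\nabla f+S\ell\nu$, it is closed under $\Lie_Y$. This bounds $|U|_k$ and $|q|_k$.

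The second fundamental form is $\mathrm{II}=\ell B$, and $\partial_\tau\gamma=2qB$. The Gauss and Riccati equations give
\[
\tfrac12\gamma-B=\Ric_\gamma-(f\ell)^{-1}\partial_\tau\mathrm{II}+2\,\mathrm{II}^2-(\tr\mathrm{II})\,\mathrm{II}-\ell^{-1}\nabla^2_\gamma\ell .
\]
Since $\ell=(e^\tau-S)^{-1/2}$, each of the last four terms obeys the bound in \eqref{err}. Hence so do $Z+B$ and $\E=2(q-1)B+2(Z+B)$. Next,
\[
S-\tfrac m2+\tr B=\Ric(\nu,\nu)=\tfrac12e^{-\tau}\partial_\tau S .
\]
The last assertions follow from the Gauss equation and the bound $|R_{ijkl}\nu_l|\le C\ell$ from \eqref{id}.
\end{proof}

Suppose that $x_i\to\infty$ and $(M,g,x_i)\to\R\times N$ with $N$ closed. We call the components $\Sigma_i\ni x_i$ of the level sets of $f$ a sequence of \emph{necks with cross section} $N$.

\begin{lemma}\label{neck}
The $\Sigma_i$ converge smoothly to a slice of $\R\times N$. For large $i$, the complement of $\Sigma_i$ has two components, and $\nabla f$ points into the component $\Omega_i$ not containing $p$. If the $x_i$ lie on a ray or an integral curve of $\nabla f$, then each $\Omega_i$ contains all but finitely many $\Sigma_j$.
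\end{lemma}

\begin{proof}
The functions $2\sqrt f-2\sqrt{f(x_i)}$ have gradients of length tending to $1$ and Hessians tending smoothly to $0$. So they subconverge to $\pm$ the coordinate on $\R$. The hypersurface $\Sigma_i$ is two-sided, and it separates because $\pi_1(M)$ is finite.

Let $c:[0,l]\to M$ be a minimizing geodesic from a fixed point to a point of $\Sigma_i$. The curvature is uniformly bounded near both endpoints, so the second variation formula gives $\int_0^l\Ric(c',c')\le C$. Hence $(f\circ c)'(l)\ge l/2-C>0$. Applied to a shortest geodesic from $p$ to $\Sigma_i$, this shows that $\nabla f$ points into $\Omega_i$. It also shows that a fixed ray can cross $\Sigma_i$ only into $\Omega_i$. The same is clear for an integral curve.
\end{proof}

Consider slices with $\tau\to\infty$ in uniformly controlled tubes, at a definite $\tau$-distance from the boundary. By noncollapsing and Lemma \ref{tube}, they have uniformly bounded geometry. If their diameters are bounded, then by \eqref{metric} a subsequence is a sequence of necks, whose cross section is the limit of the slices.

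\section{An entropy estimate for necks}\label{Entropy}

For a $k$-dimensional Riemannian manifold $X$, let $\mu(X)$ be Perelman's entropy at scale one. It is the infimum of
\[
\mathcal W(u)=\int_X\big(4|\nabla u|^2+Su^2-u^2\log u^2\big)-k-\tfrac k2\log4\pi
\]
over compactly supported $u$ with $\int u^2=1$. Logarithmic Sobolev inequalities tensorize and $\mu(\R)=0$, so $\mu(\R\times N)=\mu(N)$.

\begin{proposition}\label{mono}
Let $\Sigma_i'$ and $\Sigma_j''$ be sequences of necks with cross sections $N'$ and $N''$. If each $\Omega_i'$ contains infinitely many $\Sigma_j''$, then $\mu(N')\le\mu(N'')$.
\end{proposition}

\begin{proof}
Choose $\mu_0$ so that $d\m=(4\pi)^{-n/2}e^{-f-\mu_0}dv$ is a probability measure. For $w\ge0$ put
\[
I(w)=\int\frac{|\nabla w|^2}{w}\,d\m,\qquad \Ent(w)=\int w\log\frac{w}{\int w\,d\m}\,d\m,\qquad \delta=I-\Ent .
\]
If $u^2dv=w\,d\m$ is a compactly supported probability measure, integration by parts and $\Delta_ff=\frac n2-f$ give the identity of \cite{CN},
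\begin{equation}\label{CN}
\mathcal W(u)=\mu_0+\delta(w).
\end{equation}
The semigroup $P_t=e^{t\Delta_f}$ has Bakry--\'Emery curvature $\frac12$. We use the following standard consequences \cite[Chapters 3--5]{BGL}. First, $\delta\ge0$. Second,
\[
I(P_tw)\le e^{-t}I(w),\qquad \tfrac d{dt}\Ent(P_tw)=-I(P_tw),
\]
which together give $\delta(P_tw)\le\delta(w)$. Third, if $\varphi$ is bounded and $1$-Lipschitz, then $P_t\varphi$ is $1$-Lipschitz, $P_t(\varphi^2)-(P_t\varphi)^2\le2$, and $P_t\varphi\to\int\varphi\,d\m$.

Fix $\epsilon>0$ and a test function on $\R\times N''$ with $\mathcal W<\mu(N'')+\epsilon$. Transplant it near $\Sigma_j''$ for large $j$. This gives probability measures $w\,d\m$ with $\delta(w)<\mu(N'')-\mu_0+\epsilon$, whose supports have diameter at most some $D=D(\epsilon)$.

Fix a large number $l$. Let $d$ be the signed distance to $\Sigma_i'$, positive on $\Omega_i'$, and let $\varphi$ be $d$ truncated at $\pm2l$. For large $i$ we have $\int\varphi\,d\m<0$, since any fixed ball about $p$ eventually lies in $\{d\le-2l\}$. Choose $j$ so that $\varphi=2l$ on the support of $w$. By continuity there is a $t$ such that $w_t=P_tw$ satisfies $\int\varphi\,w_t\,d\m=0$. For this $t$,
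\[
\int\varphi^2w_t\,d\m=\int\big(P_t(\varphi^2)-(P_t\varphi)^2\big)w\,d\m+\int(P_t\varphi)^2w\,d\m\le2+D^2 ,
\]
because $P_t\varphi$ is $1$-Lipschitz and has mean zero for $w\,d\m$. Hence $w_t\,d\m$ gives mass at most $(2+D^2)/l^2$ to $\{|d|\ge l\}$.

Take $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ on $\{|d|\le l\}$, $\chi_1=0$ on $\{|d|\ge2l\}$, and $|\nabla\chi_1|^2+|\nabla\chi_2|^2\le4/l^2$. Then
\[
I(\chi_1^2w_t)+I(\chi_2^2w_t)\le I(w_t)+16/l^2 .
\]
As $\Ent$ is subadditive and $\delta(\chi_2^2w_t)\ge0$, we get
\[
\delta(w)\ge\delta(w_t)\ge\delta(\chi_1^2w_t)-16/l^2 .
\]
The region $\{|d|\le2l\}$ converges smoothly to $[-2l,2l]\times N'$ as $i\to\infty$. So the infimum of $\mathcal W$ over functions supported there is at least $\mu(N')-o(1)$. Since $\delta$ is nonnegative and homogeneous of degree one, \eqref{CN} gives
\[
\mu(N'')-\mu_0+\epsilon\ge\Big(1-\frac{2+D^2}{l^2}\Big)\big(\mu(N')-\mu_0-o(1)\big)-\frac{16}{l^2}.
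\]
Let $i\to\infty$, then $l\to\infty$, then $\epsilon\to0$.
\end{proof}

\section{Ricci shrinkers asymptotic to cylinders}\label{Convergence}

If the critical set of $f$ is compact, each end is a single tube, so necks going to infinity along it are nested. Together with Lemma \ref{neck}, this reduces Theorem \ref{cyl} to the following statement.

\begin{theorem}\label{nested}
Let $\Sigma_i$ be necks with cross section $(N,h)$ such that each $\Omega_i$ contains all but finitely many $\Sigma_j$. Then $(N,h)$ is a shrinker. For large $i$, $\Omega_i$ is a controlled tube, asymptotic to $\R\times N$ at rate $(\log r)^{-\theta}$ for some $\theta>0$.
\end{theorem}

\begin{proof}
Let $\tau_i=\log f(\Sigma_i)$, and identify $\Sigma_i$ with $N$ so that $\gamma_i(\tau_i)\to h$. A later slice of the tube issuing from $\Sigma_i$ cuts off only a bounded part of $\Omega_i$. So it still has almost all $\Sigma_j$ beyond it. By Proposition \ref{mono},
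\begin{equation}\label{upper}
\mu(N')\le\mu(h)
\end{equation}
whenever such slices form a sequence of necks with cross section $N'$.

By Lemma \ref{pseudo}, the tubes are uniformly controlled for $\tau_i\le\tau\le\tau_i+\epsilon_1$, with $\epsilon_1>0$ fixed. By Lemma \ref{tube}, $\gamma_i(\tau_i+\cdot)$ subconverges to the solution of $\partial_\tau h=h-2\Ric$ starting at $h$. Along this solution $\mu$ is nondecreasing, and it is constant only on shrinkers \cite{P}. So \eqref{upper} shows that $h$ is a shrinker.

We now recall \cite[Lemmas 2.2 and 3.1]{SW}. There is a small closed $C^l$ ball $\mathcal U$ about $h$, with $l$ large, near which the minimizer $u^2=(4\pi)^{-m/2}e^{-\phi}$ of $\mathcal W$ is unique and depends analytically on the metric $\gamma$. The $L^2(u^2dv)$ gradient of $\mu$ is $-G$, where $G=\Ric_\gamma+\nabla^2\phi-\frac12\gamma$. For some $\alpha\in(\frac12,1)$,
\begin{equation}\label{Loj}
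|\mu(\gamma)-\mu(h)|^\alpha\le C\|G\|_{L^2}\quad\text{on }\mathcal U .
\end{equation}
Let $\tilde\gamma_i$ be the pullback of $\gamma_i$ by the flow of $-\nabla\phi$ starting at time $\tau_i$. Then
\[
\partial_\tau\tilde\gamma_i=-2G+\E .
\]
Put $\Lambda=1+\sup_{\mathcal U}|\Rm_\gamma|$. Let $T_i$ be the supremum of those $T$ for which the tube exists on $[\tau_i,T]$ with $|\Rm|\le\Lambda$ and $\tilde\gamma_i\in\mathcal U$. After decreasing $\epsilon_1$, we have $T_i\ge\tau_i+\epsilon_1$ for large $i$.

\begin{claim}\label{ext}
For some fixed $\epsilon_2>0$, the tubes are uniformly controlled on $[\tau_i,T_i+\epsilon_2]$.
\end{claim}

Let $\epsilon$ be given by Lemma \ref{pseudo} with $A_0=\Lambda$, and put $\epsilon_2=\frac14\min\{\epsilon,\epsilon_1\}$. Let $x$ lie on a slice with $\tau_i+\epsilon_1/2\le\tau\le T_i-\epsilon_2$. On $B_x(2)$ the function $\log f$ oscillates by $O(e^{-\tau/2})$. So for large $i$ and $0\le s\le\epsilon_1/4$, the sets $\psi_{-s}(B_x(2))$ lie in the part of the tube where $|\Rm|\le\Lambda$. Shi's local estimates for $g(t)$ then bound all $\nabla^k\Rm$ on $B_x(1)$, uniformly in $i$. If $T_i<\infty$, apply Lemma \ref{pseudo} on the slice $\tau=T_i-\epsilon_2$. Since $\frac12\le d\tau/ds\le1$ along $\psi_s$, the claim follows.

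On $[\tau_i,T_i]$, Lemma \ref{tube} now gives
\[
\tfrac d{d\tau}\mu(\gamma_i)=2\|G\|_{L^2}^2-\langle G,\E\rangle\ge\|G\|_{L^2}^2-Ce^{-2\tau}.
\]
Set $D^2=\|G\|_{L^2}^2+e^{-2\tau}$ and $F=\mu(h)-\mu(\gamma_i)+C_1e^{-2\tau}$, with $C_1$ large. By \eqref{Loj},
\begin{equation}\label{F}
F'\le-D^2,\qquad |F|^\alpha\le CD .
\end{equation}
Fix $\beta\in(2-\frac1\alpha,1)$ and put $\varsigma=1-\alpha(2-\beta)>0$. Then $D^\beta\le C(-F')|F|^{\varsigma-1}$ except at the one possible zero of $F$. By elliptic regularity for $\phi$, all derivatives of $G$ are bounded. So interpolation gives $\|\partial_\tau\tilde\gamma_i\|_{C^k(\tilde\gamma_i)}\le C_kD^\beta$. Therefore
\begin{equation}\label{length}
\int_a^b\|\partial_\tau\tilde\gamma_i\|_{C^k(\tilde\gamma_i)}\,d\tau\le C_k\big(|F(a)|^\varsigma+|F(b)|^\varsigma\big).
\end{equation}

Suppose $T_i<\infty$ for infinitely many $i$. By Claim \ref{ext}, a subsequence of the slices at $T_i$ is a sequence of necks. So \eqref{upper} gives $F(T_i)\ge-o(1)$, while $F(T_i)\le F(\tau_i)=o(1)$. By \eqref{length}, $\tilde\gamma_i(T_i)\to h$ in $C^l$. Also $|\Rm|<\Lambda$ on these slices, by Lemma \ref{tube}. This contradicts the definition of $T_i$.

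Fix a large $i$, so that $T_i=\infty$. The tube is open and closed in $\Omega_i$, hence equal to it. Almost every $\Sigma_j$ is therefore one of its slices, and $F(\tau_j)\to0$. So $F>0$, and \eqref{F} gives $F\le C\tau^{-1/(2\alpha-1)}$. By \eqref{length}, $\tilde\gamma_i$ converges in every $C^k$ at rate $\tau^{-\theta}$, where $\theta=\varsigma/(2\alpha-1)$. The limit is isometric to $h$, as it is also the limit of the $\Sigma_j$. In the modified coordinates, \eqref{metric} reads
\[
g=q\,dr^2+\tilde\gamma_{ab}\big(dy^a-\tfrac2r\nabla^a\phi\,dr\big)\big(dy^b-\tfrac2r\nabla^b\phi\,dr\big).
\]
Here $q=1+O(r^{-2})$, all derivatives of $\tilde\gamma$ and $\phi$ in $(\tau,y)$ are bounded, and $\partial_r=\frac2r\partial_\tau$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
By Shi's estimates, $E$ is a controlled tube outside a compact set. If the diameters of $\gamma(\tau)$ are bounded along a sequence $\tau_i\to\infty$, Theorem \ref{nested} applies. Otherwise they tend to infinity. Along a minimizing geodesic $c$ of $\gamma$ we have $\int\Ric_\gamma(c',c')\le C$. So by \eqref{flow}, the distance $d(\tau)$ between two fixed points of $\Sigma$ satisfies
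\[
d'\ge\big(\tfrac12-Ce^{-\tau}\big)d-C
\]
almost everywhere. Starting from two distant points at a late time, we get $d\ge ce^{\tau/2}$. The slices have bounded geometry, so their volume is at least $cr$. Now integrate in $r$, using \eqref{metric}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
We work on the tube of Theorem \ref{nested}, and may assume that $\tilde\gamma\to h$. As $h$ is Einstein, $\nabla\phi\to0$ smoothly. The tensor $\hat Z=Z-\frac12(\tr Z)\gamma$ is divergence free, and it determines $Z$ since $m\ge3$. By \eqref{flow} and the evolution equation of the Ricci tensor,
\[
\partial_\tau\hat Z=L_\gamma\hat Z+\hat Z*\hat Z+O(|\E|_2).
\]
In the modified coordinates this is $\partial_\tau\hat Z=L\hat Z+P\hat Z+O(|\E|_2)$. Here $L=L_h$, and $P$ is a second order operator whose coefficients tend smoothly to zero.

Suppose that $|\E|_k=O(e^{-b\tau})$ for all $k$. By \eqref{err} this holds for $b=1$. Put $a_j=\|\hat Z(j)\|_{L^2(h)}$. Linear parabolic estimates give
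\begin{equation}\label{par}
\begin{gathered}
\|\hat Z(j+1)-e^L\hat Z(j)\|_{L^2}\le\epsilon_ja_j+Ce^{-bj},\\
\|\hat Z(\tau)\|_{C^k}\le C_k(a_j+e^{-bj})\quad\text{for } j+1\le\tau\le j+2,
\end{gathered}
\end{equation}
with $\epsilon_j$ decreasing to $0$. Decompose $\hat Z(j)$ into three orthogonal parts: the $h$-divergence free parts on which $-L$ is positive and negative, with norms $s_j$ and $u_j$, and a part orthogonal to all divergence free tensors. The decomposition is $L$-invariant. By Korn's inequality, the third part has norm at most $C\|\dv_h\hat Z\|_{H^{-1}}$. This is at most $\epsilon_ja_j$, after enlarging $\epsilon_j$, because $\dv_{\tilde\gamma}\hat Z=0$. For some $c>0$,
\[
s_{j+1}\le e^{-\lambda_N}s_j+\epsilon_ja_j+Ce^{-bj},\qquad u_{j+1}\ge e^cu_j-\epsilon_ja_j-Ce^{-bj}.
\]
Let a bar denote the supremum over indices $\ge j$. Since $u_j$ is bounded, iterating the second inequality gives $u_j\le C(\epsilon_j\bar a_j+e^{-bj})$. Hence $\bar a_j\le C(\bar s_j+e^{-bj})$ for large $j$, and
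\begin{equation}\label{rec}
\bar s_{j+1}\le\big(e^{-\lambda_N}+C\epsilon_j\big)\bar s_j+Ce^{-bj}.
\end{equation}
By \eqref{par} and \eqref{rec}, $\|Z\|_{C^k}=O(e^{-b'\tau})$ for every $b'<\min\{b,\lambda_N\}$. In particular, $\gamma$ itself converges exponentially to a metric isometric to $h$. From now on we use $\gamma$ in place of $\tilde\gamma$, and then $\sum\epsilon_j<\infty$.

By \eqref{err}, $|U|\le C|Z|+Ce^{-\tau}|U|_2$. Every $|U|_k$ is bounded. So by interpolation in $(\tau,y)$, exponential decay of $|U|$ passes to $|U|_k$ with an arbitrarily small loss in the exponent. Using these two facts repeatedly, we get $|U|_k=O(e^{-b'\tau})$ for every $b'<\min\{b,\lambda_N\}$. By \eqref{err}, we may then replace $b$ with any number less than $1+\min\{b,\lambda_N\}$.

After finitely many such steps $b>\lambda_N$, and \eqref{rec} gives $\bar s_j\le Ce^{-\lambda_Nj}$. Thus $\gamma$ converges in every $C^k$ at rate $e^{-\lambda_N\tau}$. With $\hat r=2\sqrt{f-m/2}$,
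\[
g=\Big(1+\frac{S-m/2}{f-S}\Big)d\hat r^2+\gamma .
\]
The correction to the first coefficient is $o(e^{-\lambda_N\tau})$. Each derivative in $\hat r$ gains a factor $\hat r^{-1}$, which absorbs the loss in the estimate of $|U|_k$. This proves the rate $\hat r^{-2\lambda_N}$.

It remains to examine $\sigma(N)$. If $L\zeta=-\lambda\zeta$, then $\Delta\tr\zeta=-(1+\lambda)\tr\zeta$. Conversely, if $\Delta\varphi=-(1+\lambda)\varphi$ with $\lambda>0$, then
\[
\zeta=\nabla^2\varphi+\big(\lambda+\tfrac12\big)\varphi\,h
\]
is nonzero and divergence free, and $L\zeta=-\lambda\zeta$. So $\sigma(N)$ is unbounded. On $\Sp^m$, the first three eigenvalues of $-\Delta$ are $0$, $\frac m{2(m-1)}<1$ and $1+\frac2{m-1}$. If $\zeta$ is trace free and divergence free, expanding $\int|\nabla_a\zeta_{bc}+\nabla_b\zeta_{ca}+\nabla_c\zeta_{ab}|^2\ge0$ gives $-\int\langle L\zeta,\zeta\rangle\ge\frac{m+1}{m-1}\int|\zeta|^2$. Hence $0\notin\sigma(\Sp^m/\Gamma)$ and $\lambda_{\Sp^m/\Gamma}\ge\frac2{n-2}$, with equality when $\Gamma$ is trivial.
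\end{proof}

\section{Ends with prescribed rate of convergence}\label{Examples}

Let $(N,h)$ be closed and Einstein. On $[0,\infty)\times N$ put
\[
\bar g=dr^2+h,\qquad \bar f=\tfrac{r^2}4+\tfrac m2,\qquad X_0=\tfrac r2\partial_r,\qquad \D=\partial_r^2-\tfrac r2\partial_r .
\]
For every $b\in\R$, the equation $\D w=\frac b2w$ has a solution $w_b\sim r^{-b}$. The solutions not proportional to it grow faster than any power of $r$. For $b>0$,
\[
w_b(r)=\frac1{\Gamma(b)}\int_0^\infty t^{b-1}e^{-t^2-rt}\,dt,
\]
so $w_b>0$ and $w_b'<0$. The identity $w_b=rw_{b+1}+2(b+1)w_{b+2}$ shows that $w_b>0$ on $[0,\infty)$ for all $b>-1$.

Let $C^k_a$ be the space of tensors with $(1+r)^au$ bounded in $C^{k,1/2}$, and let $\mathcal X^{k+2}_a=\{u\in C_a^{k+2}:r\partial_ru\in C_a^k\}$.

\begin{lemma}\label{linear}
Let $A$ be the rough Laplacian plus a symmetric endomorphism on a tensor bundle over $N$. Let $a>-1$, and assume that $a/2$ is not an eigenvalue of $-A$. Let $\Pi$ be the $L^2(N)$ projection onto the eigenspaces of $-A$ with eigenvalue greater than $a/2$. Then
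\[
u\mapsto\big((\D+A)u,\ \Pi u|_{r=0}\big)
\]
is an isomorphism from $\mathcal X_a^{k+2}$ onto $C_a^k\times\Pi C^{k+2,1/2}(N)$. If $a>0$, the same holds with boundary data $\Pi\partial_ru|_{r=0}\in\Pi C^{k+1,1/2}(N)$.
\end{lemma}

\begin{proof}
There are finitely many eigenvalues $\lambda<a/2$. For each of them, $\D y-\lambda y=F$ has exactly one solution of size $O(r^{-a})$. With $w=w_{2\lambda}$, it is given for large $r$ by
\[
y(r)=w(r)\int_r^\infty w(s)^{-2}e^{s^2/4}\int_s^\infty w(t)e^{-t^2/4}F(t)\,dt\,ds .
\]

On the range of $\Pi$ we may assume that the boundary data vanish. Let $\lambda_0>a/2$ be the least eigenvalue there. If $(\D+A)u=F$, then $\varphi(r)=\|u(r)\|_{L^2(N)}$ satisfies $\D\varphi\ge\lambda_0\varphi-\|F(r)\|_{L^2}$ wherever it is positive. At a positive interior maximum of $\varphi/w_a$ we have $\D\varphi\le\frac a2\varphi$, and so $(\lambda_0-\frac a2)\varphi\le\|F\|_{L^2}$. There is no positive maximum at $r=0$; in the Neumann case this is because $w_a'(0)<0$. Hence the problem on $[0,R]\times N$ with $u(R)=0$ is uniquely solvable, and $\varphi\le C\|F\|_{C^0_a}w_a$ uniformly in $R$. Letting $R\to\infty$ gives a solution. The same argument with a slightly smaller $a$ gives uniqueness.

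For bounded $r$, the H\"older bounds follow from elliptic estimates. For large $r_0$, the function $\hat u(x,y,t)=u(x/\sqrt{1-t},y)$ solves
\[
\partial_t\hat u=\partial_x^2\hat u+(1-t)^{-1}(A\hat u-\hat F)\quad\text{for }|x-r_0|<1,\ -1<t\le0 .
\]
In this region $r$ is comparable to $r_0$. Local boundedness and the interior Schauder estimates with H\"older norms in the space variables only \cite{Br} bound $u$ in $C_a^{k+2}$. The equation then bounds $r\partial_ru$ in $C_a^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
We use DeTurck's gauge \cite{DT}. For $g=\bar g+u$ put $W^k=g^{ij}(\Gamma^k_{ij}-\bar\Gamma^k_{ij})$ and $X=X_0-W$. Consider the system
\begin{equation}\label{sys}
2\Ric+\Lie_Xg=g,\qquad \Delta_gf-Xf+f=\tfrac n2 .
\end{equation}
The second equation is the same as $g^{ij}\bar\nabla_i\bar\nabla_jf-X_0f+f=\frac n2$. Let $v=f-\bar f-\frac12\tr_{\bar g}u$. Split $u$ into its tangential part $u^T$, its mixed part $u_{r\cdot}$, and $u_{rr}$. Then \eqref{sys} becomes
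\begin{equation}\label{sys2}
\begin{aligned}
(\D+L)u^T&=Q,&\qquad(\D+\Delta_N)u_{r\cdot}&=Q,\\
(\D+\Delta_N+1)v&=Q,&\qquad(\D+\Delta_N)u_{rr}&=Q .
\end{aligned}
\end{equation}
Each $Q$ is a smooth expression in $(u,v)$ and their derivatives up to order two. It vanishes quadratically and has no explicit dependence on $r$.

A solution is a gradient soliton if the one-form
\begin{equation}\label{V}
V=X^\flat-df=\tfrac r2\,u(\partial_r,\cdot)-\dv_{\bar g}u-dv+O(|u||\bar\nabla u|)
\end{equation}
vanishes. Let $\zeta\ne0$ be divergence free with $L\zeta=-\lambda\zeta$. Choose $a\in(\lambda,2\lambda)$ so that none of the four operators $-A$ appearing in \eqref{sys2} has an eigenvalue in $[a/2,\lambda)$. We impose at $r=0$ the conditions
\begin{equation}\label{bc}
\Pi u^T=\epsilon\zeta,\qquad \Pi v=0,\qquad \Pi V=0 .
\end{equation}
In the last one, $\Pi$ is the projection for $\Delta_N$, acting on the normal and tangential parts of $V$. At $r=0$ these parts have linearizations
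\[
-(\partial_ru_{rr}+\dv_Nu_{r\cdot}+\partial_rv)\qquad\text{and}\qquad-(\partial_ru_{r\cdot}+\dv_Nu^T+d_Nv).
\]
So the linearized problem is triangular. One solves Dirichlet problems for $u^T$ and $v$, then a Neumann problem for $u_{r\cdot}$, and finally one for $u_{rr}$. By Lemma \ref{linear} and the inverse function theorem, for small $\epsilon$ there is a solution $(u,v)\in\mathcal X_a^3$ of norm $O(\epsilon)$. It is smooth for $r>0$.

We claim that $V=0$. Let $\Delta_H=\Delta_g-\Ric$ be the Hodge Laplacian on one-forms. The first equation in \eqref{sys} and the Bianchi identity give
\[
\Delta_HX^\flat=-2\Ric(X),\qquad \Lie_XX^\flat=X^\flat-2\Ric(X).
\]
So $X^\flat$ is annihilated by $\Delta_H-\Lie_X+1$. Differentiating the second equation shows that $df$ is as well. This operator differs from $\D+\Delta_N+\frac12$ by a second order operator with coefficients of size $O(\epsilon)$ in $C^{0,1/2}$. By \eqref{V} we have $V\in C^2_{a-1}$, and then $V\in\mathcal X^2_{a-1}$ by its equation. The projection for $A=\Delta_N+\frac12$ and weight $a-1>-1$ is exactly the one in \eqref{bc}. Lemma \ref{linear} now gives $\|V\|\le C\epsilon\|V\|$, which proves the claim.

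To find the rate, choose $a'\in(2\lambda,2a)$ so that none of the four operators has an eigenvalue in $(\lambda,a'/2]$. The terms $Q$ have norm $O(\epsilon^2)$ in $C^1_{a'}$. Apply Lemma \ref{linear} with weight $a'$, and then its uniqueness statement with weight $a$. This shows that each unknown equals $w_{2\lambda}(r)$ times a $\lambda$-eigentensor, plus an element of $\mathcal X^3_{a'}$. The $\lambda$-component of the latter is determined by $Q$ alone, so it is $O(\epsilon^2)$. Hence $u=O(r^{-2\lambda})$. The interior estimates used in Lemma \ref{linear}, applied to the quasilinear system, give the same bound for all derivatives. Moreover, by \eqref{bc},
\begin{equation}\label{c}
c(r):=\int_N\langle u^T,\zeta\rangle=\Big(\frac{\epsilon\|\zeta\|_{L^2}^2}{w_{2\lambda}(0)}+O(\epsilon^2)\Big)w_{2\lambda}(r)+O(r^{-a'}).
\end{equation}
We fix $\epsilon\ne0$ so small that the leading coefficient is nonzero.

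Suppose that the end were asymptotic to the cylinder at a rate $o(r^{-2\lambda})$, in some parametrization. Put $T=\Ric-\frac12g$. The tensor $\Ric\circ T$ vanishes on the cylinder, so it would be $o(r^{-2\lambda})$. Its tangential part is $\frac12T^T+O(r^{-4\lambda})$, and by \eqref{sys},
\[
-2T^T=\tfrac r2\,\partial_ru^T-\Lie_{W^T}h+O(r^{-4\lambda}).
\]
Pairing with the divergence free tensor $\zeta$ gives $rc'(r)=o(r^{-2\lambda})$. Thus $c=o(r^{-2\lambda})$, contrary to \eqref{c}.
\end{proof}

\section{Four dimensional shrinkers}\label{4-dim}

In this section we prove Theorem \ref{dim4}. By \cite{MW15} the curvature is bounded, so $E$ is a controlled tube outside a compact set. If the diameters of its slices are bounded along a sequence, then by Theorem \ref{nested} it is asymptotic to a cylinder over a closed three dimensional shrinker. This must be some $\Sp^3/\Gamma$, and Theorem \ref{rate} gives (i). From now on we assume that the diameters tend to infinity.

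Let $\tau_i\to\infty$ and choose arbitrary base points. By Lemma \ref{tube}, the flows $\gamma(\tau_i+\tau)$ subconverge to a complete noncompact solution of $\partial_\tau\gamma=\gamma-2\Ric$, defined for all $\tau\in\R$. It has uniformly bounded geometry and $c\le S\le C$. With $t=-e^{-\tau}$, the Ricci flow $|t|\gamma$ is ancient and satisfies $c\le|t|S\le C$. It has nonnegative curvature by \cite{Ch}. It is noncollapsed, since its curvature scale is comparable to $\sqrt{|t|}$. By Brendle's theorem \cite{Bre}, a noncompact three dimensional $\kappa$-solution is the Bryant soliton or a quotient of the shrinking cylinder. The bounds on $S$ exclude the former and force the singular time to be $0$. So every such limit is covered by
\begin{equation}\label{model}
\big(\R\times\Sp^2,\ e^\tau dy^2+g_{\Sp^2}\big).
\end{equation}

For large $\tau$, let $\eta$ be the unit eigenform for the least eigenvalue of $\Ric_\gamma$, defined up to sign. Put
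\[
J=\nabla\eta,\qquad \rho=2K(\eta^\perp)-1,\qquad D(\tau)=\sup_\Sigma\,(|J|+|\rho|),
\]
where $K$ is the sectional curvature of $\gamma$. We have just seen that $D\to0$.

\begin{proposition}\label{decay}
$D(\tau)=O(e^{-b\tau})$ for every $b<1$.
\end{proposition}

\begin{proof}
The Ricci identity expresses $\Rm(\cdot,\cdot)\eta$ through $\nabla J$. In dimension three, this tensor and $\rho$ determine the curvature. So by interpolation, $J$, $\rho$ and $\Ric_\gamma-\frac12(\gamma-\eta\otimes\eta)$ are $O(D^{3/4})$ in every $C^k$.

Let $\nabla_\tau$ be the time derivative in Uhlenbeck's moving frames. The reaction term in the evolution of $\Ric_\gamma$ commutes with $\Ric_\gamma$, so it does not move $\eta$. The largest eigenvalue $1+\rho$ of the curvature operator has reaction term $(1+\rho)^2-(1+\rho)$ plus the product of the two small eigenvalues. Thus, modulo errors $O(D^{3/2}+e^{-\tau})$ in every $C^k$,
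\begin{equation}\label{lin}
\begin{gathered}
\nabla_\tau\eta=\Delta\eta,\qquad \partial_\tau\rho=\Delta\rho+\rho,\\
\nabla_\tau J_{ij}=\Delta J_{ij}+2R_{ipjq}J_{pq}-\tfrac12J_{ij}.
\end{gathered}
\end{equation}
The last equation follows from the first. Indeed, along the Ricci flow the covariant derivative of a solution of the Hodge heat equation solves the Lichnerowicz heat equation, and the term $-\frac12J$ comes from the rescaling.

Fix $b\in(0,1)$ and put $\bar D(\tau)=\max\{e^{-b\tau},\sup_{s\ge\tau}D(s)\}$. We show that, for a suitable $A\ge1$,
\begin{equation}\label{contr}
D(\tau+A)\le e^{-bA}\bar D(\tau)\quad\text{for all large }\tau .
\end{equation}
As $\bar D$ is nonincreasing, this gives $\bar D(\tau+A)\le e^{-bA}\bar D(\tau)$, and the proposition follows.

Suppose that \eqref{contr} fails along $\tau_i\to\infty$. Choose base points where $D(\tau_i+A)$ is attained, and divide $(J,\rho)$ by $\bar D_i=\bar D(\tau_i)$. A subsequence converges smoothly to a solution of the linear equations for $J$ and $\rho$ in \eqref{lin}, on the model \eqref{model} for $\tau>0$. The limit is bounded by $1$, and its size at time $A$ is at least $e^{-bA}$.

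We have $J(\cdot,\eta)=0$. Put $\xi=J(\eta,\cdot)$, and write the part of $J$ along $\Sp^2$ as $\frac12\vartheta g_{\Sp^2}+\omega\varepsilon+\Theta$. Here $\varepsilon$ is the area form and $\Theta$ is symmetric and trace free. Then $\rho,\vartheta,\omega,\xi,\Theta$ solve $\nabla_\tau z=\Delta z+cz$, with
\[
c=1,\ \tfrac12,\ \tfrac12,\ -\tfrac12,\ -\tfrac32
\]
respectively. The eigenvalues of $-\Delta_{\Sp^2}$ are $0,1,3,\dots$ on functions, and at least $\frac12$ on one-forms. So every mode decays at least like $e^{-\tau}$, except for the components of $\rho,\vartheta,\omega$ along constants and first spherical harmonics. We show that these components vanish.

With $t=-e^{-\tau}$, the spherical average of $e^{-\tau}\rho$ is a bounded solution of the heat equation on $\R\times(-1,0)$. It tends to zero as $t\to0$, so it vanishes by backward uniqueness. The same applies to $e^{-\tau/2}\vartheta$ and $e^{-\tau/2}\omega$.

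Let $\varphi$ be a first spherical harmonic. Since $\eta$ is an eigenform, $\Ric(\eta,e)=0$ for $e\perp\eta$. By the Ricci identity, the limit of this relation is
\[
-\tfrac12\nabla_a\vartheta+\varepsilon_{ab}\nabla_b\omega+(\dv\Theta)_a=0\quad\text{on each }\{y\}\times\Sp^2 .
\]
Pairing with the conformal fields $\nabla\varphi$ and $*\nabla\varphi$ gives $\int\vartheta\varphi=\int\omega\varphi=0$.

For $\rho$, pull the approximating metrics back to a neighborhood of $\{y\}\times\Sp^2$ at a fixed positive time. There $d\eta=O(\bar D_i)$ in every $C^k$, so $\eta=dz+O(\bar D_i)$ for some function $z$. A level set of $z$ converges to $\{y\}\times\Sp^2$, and it has second fundamental form $O(\bar D_i)$. Its Gauss curvature is therefore $K=\frac12(1+\rho)+O(\bar D_i^2)$. The Kazdan--Warner identity \cite{BE} says that $\int(K-\frac12)\dv\Xi=0$ for every conformal vector field $\Xi$ of this surface. These fields converge to those of $\Sp^2$. Dividing by $\bar D_i$ and passing to the limit, we get $\int\rho\varphi=0$.

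It follows that the squared $L^2(\Sp^2)$ norm $H(y,\tau)$ of the limit is bounded and satisfies $\partial_\tau H\le e^{-\tau}\partial_y^2H-2H$. By the maximum principle and parabolic regularity, the limit is bounded by $C_0e^{-\tau}$ for $\tau\ge1$, with $C_0$ an absolute constant. This is a contradiction if $A$ is chosen with $C_0e^{-A}<e^{-bA}$.
\end{proof}

We write $O_*$ for a quantity which, with all its derivatives, is $O(e^{-b\tau})$ for every $b<1$. By interpolation, it is enough to check the supremum norm when the derivatives are bounded. By Proposition \ref{decay}, \eqref{flow} and \eqref{lin},
\begin{equation}\label{slow}
J=O_*,\qquad \rho=O_*,\qquad \partial_\tau\gamma=\eta\otimes\eta+O_*,\qquad \partial_\tau\eta=\tfrac12\eta+O_* .
\end{equation}

\begin{proof}[Completion of the proof of Theorem \ref{dim4}]
For each large integer $j$, we give the universal cover of $(\Sigma,\gamma(j))$ Hamilton's normal neck parametrization \cite[Section C2]{Ha},
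\[
(y_j,u_j):\widetilde\Sigma\to\R\times\Sp^2 .
\]
The level sets of $y_j$ are the spheres of constant mean curvature, and $y_j$ measures enclosed volume divided by the area of $\Sp^2$. On each leaf, $u_j$ is conformal and has center of mass zero. Its derivative along the normal flow of the leaves is $L^2$-orthogonal to the Killing fields of $\Sp^2$. These conditions determine $(y_j,u_j)$ up to $\mathrm{Isom}(\R)\times O(3)$. So the deck transformations act through this group.

This map is an isometry up to $O_*$. Indeed, locally $\eta=dz+O_*$, and by the implicit function theorem the leaves are $O_*$-close to level sets of $z$. Hence they have second fundamental form $O_*$ and Gauss curvature $\frac12+O_*$. So $u_j$ is an isometry on each leaf up to $O_*$. The Jacobi equation shows that the lapse is $1+O_*$. The normal derivative of $u_j$ is a Killing field up to $O_*$ and is orthogonal to the Killing fields, so it is $O_*$.

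Put $\theta_j=\frac12e^{-j/2}y_j$, and let $\hol_j:\pi_1(\Sigma)\to\mathrm{Isom}(\R)\times O(3)$ be the action on $F_j=(\theta_j,u_j)$. By \eqref{metric} and \eqref{slow},
\begin{equation}\label{chart}
g=dr^2+r^2d\theta_j^2+u_j^*g_{\Sp^2}+O_*\quad\text{for }|\tau-j|\le1 .
\end{equation}
Comparing $j$ with $j+1$, we see that the translation periods of $\hol_j$ in $\theta$ change by factors $1+O_*$. So they converge to a positive limit. We also see that, on each neck of unit length, $F_j$ and $F_{j+1}$ differ by an isometry up to $O_*$. Normalize the maps successively at a fixed base point of $\widetilde\Sigma$. A region $\{|\theta_j|\le K\}$, with $K$ fixed, consists of $O(r)$ unit necks. Therefore on it $(\theta,u)=F_j$ and $(\theta',u')=F_{j+1}$ satisfy
\begin{equation}\label{overlap}
\begin{gathered}
\theta'-\theta=O_*,\qquad r\,d(\theta'-\theta)=O_*,\\
u'=Ru+O_*,\qquad R-I=rO_*,\qquad dR=O_*,
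\end{gathered}
\end{equation}
where $R$ takes values in $SO(3)$. Since $r\sim e^{\tau/2}$, these errors are summable in $j$. So $\hol_j$ converges to a homomorphism $\hol$. On any fixed element, the error is $O_*$ in the first factor and $rO_*$ in the second.

Take $K$ large compared with the periods. Cover the far part of $\widetilde E$ by the sets $\sigma\{|\tau-j|<1,\ |\theta_j|<K\}$ with $\sigma\in\pi_1(\Sigma)$, and on such a set use the map $\hol(\sigma)\circ F_j\circ\sigma^{-1}$. Each of these maps satisfies \eqref{chart}, and any two satisfy \eqref{overlap} where they overlap. Choose an invariant partition of unity subordinate to the cover, with all derivatives $O(1/r)$. Average the maps in $\R\times\R^3$, and project the second component radially to $\Sp^2$. The result $(\theta,u)$ is $\hol$-equivariant.

By \eqref{overlap}, averaging changes $r\,d\theta$ by $O_*$. The average of the rotations $R$ lies within $(rO_*)^2=O_*$ of a rotation whose differential is $O_*$. Hence
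\[
g=dr^2+r^2d\theta^2+u^*g_{\Sp^2}+O_*\quad\text{on }\widetilde E\text{ for large }r .
\]
On each lifted level set, $(\theta,u)$ is a local diffeomorphism from a complete manifold to $\R\times\Sp^2$ which distorts lengths by a bounded factor. So it is a covering map, and hence a diffeomorphism. It follows that $\Gamma=\hol(\pi_1(\Sigma))$ acts freely, properly and cocompactly, and that $(r,\theta,u)$ descends to the required parametrization of $E$. Since $e^\tau=r^2/4$, this proves (ii).
\end{proof}

\end{document}
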